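\documentclass[12pt,fleqn]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{THEO}{Theorem}
\newtheorem{LEMM}[THEO]{Lemma}
\newtheorem{DEFI}[THEO]{Definition}
\newtheorem{QUES}[THEO]{Question}
\newtheorem*{THEO*}{Theorem}

\newcommand{\sub}{\subseteq}
\newcommand{\w}{\omega}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\so}{\operatorname{so}}

\title[Sequential order of scattered compact spaces]{On the sequential order of scattered compact spaces under the Proper Forcing Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Balogh, the Proper Forcing Axiom ($\mathrm{PFA}$) makes every compact space of countable tightness sequential. It is an open problem whether it also puts a countable bound on the sequential order of these spaces. Dow and Tokg\"oz found such a bound for scattered spaces of height at most $\w_1$. We solve the problem for all scattered spaces. More precisely, we prove that under $\mathrm{PFA}$:
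\begin{enumerate}
\item every scattered compact space of countable tightness has sequential order at most $\w+1$;
\item no compact space, scattered or not, has sequential order strictly between $\w+1$ and $\w+\w$.
\end{enumerate}
As an application, under $\mathrm{PFA}$ the dual ball of $\CC(K)$ has weak*-sequential order at most $\w+1$ whenever $K$ is scattered of countable height.
\end{abstract}

\maketitle

\section{Introduction}

Given a subset $A$ of a Hausdorff space $T$, let $S(A)$ be the set of limits of convergent sequences in $A$. This operation is iterated by setting
$$S_0(A)=A,\qquad S_{\alpha+1}(A)=S(S_\alpha(A)),\qquad S_\lambda(A)=\bigcup_{\alpha<\lambda}S_\alpha(A)\ \mbox{ for limit }\lambda.$$
The space $T$ is \emph{sequential} if $S_{\w_1}(A)=\overline{A}$ for every $A\sub T$. In that case its \emph{sequential order} $\so(T)$ is the least $\alpha\leq\w_1$ such that $S_\alpha(A)=\overline A$ for every $A\sub T$. A sequential space has \emph{countable tightness}, that is, the closure of any set is the union of the closures of its countable subsets. For compact spaces the converse is consistent:

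\begin{THEO*}[Balogh \cite{Ba89}]
Under $\mathrm{PFA}$, every compact space of countable tightness is sequential.
\end{THEO*}

This theorem gives no information on the number of steps needed to reach the closure. Sequential order was introduced by Arhangel'skii and Franklin \cite{AF68}, and the question of how large it can be in a compact space has a long history. The compact examples known in ZFC have order at most $2$. Under CH, Ba\v{s}kirov \cite{Bas74} constructed compact spaces of every order up to and including $\w_1$. Gaspar-Arreola, Hern\'andez-Hern\'andez and Hru\v{s}\'ak \cite{GHH} obtained order $\w_1$ from a parametrized diamond principle. Dow \cite{Dow05} reached order $4$ under $\mathfrak b=\mathfrak c$, and hence under PFA. All of these examples are \emph{scattered}: each of their nonempty subsets has an isolated point.

In the opposite direction, Dow \cite{Dow11} took up the problem of whether PFA bounds the sequential order of compact spaces. He showed that it rules out compact scattered spaces of height greater than $\w$ in which sequential order and scattering height coincide. To our knowledge, the best result so far is the following.

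\begin{THEO*}[Dow and Tokg\"oz \cite{DT18}]
Under $\mathrm{PFA}$, a scattered compact sequential space of height at most $\w_1$ has sequential order at most $\w$.\footnote{The bound is quoted as it appears in \cite{DT18}. Infinite orders can be counted in two ways. If $S$ is applied once more at limit ordinals, so that the steps match the Cantor--Bendixson levels, then the bound $\w+1$ in our theorems reads $\w$.}
\end{THEO*}

Our main result removes the restriction on the height, and so settles the problem for scattered spaces.

\begin{THEO}[PFA]
\label{TheoremA}
Every scattered compact space $K$ of countable tightness satisfies $\so(K)\leq\w+1$.

More generally, this bound holds for every compact space of countable tightness in which each nonempty closed set has a nonempty relatively open subset whose closure has finite sequential order.
\end{THEO}

We do not obtain a bound for arbitrary compact spaces. For them, the same method shows that there is a gap in the possible values.

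\begin{THEO}[PFA]
\label{TheoremB}
If $K$ is a compact sequential space with $\so(K)<\w+\w$, then $\so(K)\leq\w+1$.
\end{THEO}

Ba\v{s}kirov's spaces show that both theorems fail under CH.

Theorem~\ref{TheoremB} has a consequence for Banach spaces. Dual balls will always carry the weak* topology, and a Banach space has \emph{weak*-angelic dual} if its dual ball has sequential order at most $1$. Mart\'inez-Cervantes \cite{MC18} proved that if $K$ is a scattered compact space of countable height $\gamma$, then the dual ball of $\CC(K)$ is sequential of order at most $\gamma+1$. Under PFA there is a bound which does not depend on $\gamma$.

\begin{THEO}[PFA]
\label{TheoremC}
Let $\gamma<\w_1$ and let $(X_\alpha)_{\alpha\leq\gamma}$ be an increasing family of closed subspaces of a Banach space $X$ such that:
\begin{enumerate}
\item $X_0=\{0\}$ and $X_\gamma=X$;
\item $X_\lambda=\overline{\bigcup_{\alpha<\lambda}X_\alpha}$ for every limit ordinal $\lambda\leq\gamma$;
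\item $X_{\alpha+1}/X_\alpha$ has weak*-angelic dual for every $\alpha<\gamma$.
\end{enumerate}
Then $B_{X^*}$ is sequential of order at most $\w+1$. In particular, this holds for $X=\CC(K)$ with $K$ a scattered compact space of countable height.
\end{THEO}

The idea behind Theorems \ref{TheoremA} and \ref{TheoremB} is as follows. Suppose that a point $z$ is a finitely iterated limit of points of $S_\w(A)$, but is not the limit of a sequence of such points. This produces $\w_2$ continuous functions which oscillate near a subset of some $S_n(A)$ that accumulates at $z$. If this can be repeated $\w_1$ many times, each time inside the sets obtained before, then one function can be selected from each stage so as to form an independent family. That contradicts countable tightness. The comparison of iterated and diagonal limits, and the use of Luzin-type gaps in this problem, go back to \cite{Dow11,DT18}.

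All spaces are Hausdorff. We freely use that compact sequential spaces are sequentially compact, and that the class of compact spaces of countable tightness is stable under continuous images and countable products \cite{Mal72}.

Besides Balogh's theorem, Theorems \ref{TheoremA} and \ref{TheoremB} use only two consequences of PFA (see \cite{To89,Ve92}). The first is $\mathfrak p=\mathfrak c=\w_2$. Thus, given at most $\w_1$ subsets of a countable set whose finite intersections are infinite, some infinite set $a$ satisfies $a\sub^* V$ (that is, $a\setminus V$ is finite) for each of the given sets $V$. The second is Todorcevic's \emph{Open Coloring Axiom} (OCA): an open graph on a separable metric space either has an uncountable complete subgraph, or its set of vertices is a countable union of sets spanning no edge.

\section{Regular convergence and $\w_1$-sequences}
\label{SectionRegular}

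Let $N$ be a countable set and $a\sub N$ an infinite set. A map $\varphi\colon N\to K$ \emph{converges to $p$ along $a$} if $a\sub^*\varphi^{-1}(U)$ for every neighborhood $U$ of $p$.

\begin{DEFI}
A sequence $(p_\eta)_{\eta<\w_2}$ in a compact space $K$ \emph{converges regularly} to $p$ if there are a countable set $N$, a map $\varphi\colon N\to K$, an ultrafilter $\VV$ on $N$ and infinite sets $a_\eta\sub N$ such that:
\begin{enumerate}
\item $\lim_\VV\varphi=p$;
\item $\varphi$ converges to $p_\eta$ along $a_\eta$ for every $\eta<\w_2$;
\item for every $V\in\VV$ we have $a_\eta\sub^* V$ for all sufficiently large $\eta$.
\end{enumerate}
\end{DEFI}

In this situation every neighborhood of $p$ contains $p_\eta$ for all sufficiently large $\eta$. Moreover, $(p_{e(\eta)})_{\eta<\w_2}$ also converges regularly to $p$ whenever $e\colon\w_2\to\w_2$ satisfies $e(\eta)\geq\eta$ for all $\eta$.

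Dow and Hart \cite{DH} proved under PFA that a compact space which is not first countable contains a nontrivial convergent $\w_1$-sequence. We need $\w_1$-sequences with prescribed limits, drawn from prescribed families, and the next lemma provides them. Its proof is a variant of the OCA argument for Luzin gaps \cite{To89}. The auxiliary reals $r_\eta$ handle countably many colorings at once, as in \cite{Fa98,Mo21}.

\begin{LEMM}[PFA]
\label{LemmaReflection}
Let $K$ be a compact space of countable tightness. Suppose that $(p^n_\eta)_{\eta<\w_2}$ converges regularly to $p^n$ for every $n<\w$. Then there is $\Gamma\sub\w_2$ of cardinality $\w_1$ such that, for every $n$ and every $G_\delta$-set $G$ containing $p^n$, we have $p^n_\eta\in G$ for all but countably many $\eta\in\Gamma$.
\end{LEMM}

\begin{proof}
Let $\varphi_n$, $\VV_n$ and $(a^n_\eta)_{\eta<\w_2}$ witness the regular convergence of the $n$th sequence, with $N=\w$. By countable tightness, for all $n$ and $\eta$ there are ordinals $\zeta(n,j,\eta)\geq\eta$, $j<\w$, such that
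\begin{equation}
\label{eqtight}
p^n\in\overline{\{p^n_{\zeta(n,j,\eta)}\mid j<\w\}}.
\end{equation}
Set $b^{n,j}_\eta=a^n_{\zeta(n,j,\eta)}$. Fix pairwise distinct $r_\eta\in 2^\w$, and let $\Delta(\eta,\eta')$ be the first coordinate at which $r_\eta$ and $r_{\eta'}$ differ. Join two distinct ordinals $\eta,\eta'$ by an edge if, for all $n,j\leq\Delta(\eta,\eta')$, the set
\begin{equation}
\label{eqedge}
(a^n_\eta\cap b^{n,j}_{\eta'})\cup(a^n_{\eta'}\cap b^{n,j}_\eta)
\end{equation}
contains an integer greater than or equal to $\Delta(\eta,\eta')$. Identifying $\eta$ with $(r_\eta,(a^n_\eta)_n,(b^{n,j}_\eta)_{n,j})$, we obtain an open graph on a subset of a countable power of $2^\w$.

We claim that every $H\sub\w_2$ of cardinality $\w_2$ spans an edge. For all but at most $\w_1$ many $\eta\in H$, each finite initial segment of $r_\eta$ is shared by $\w_2$ members of $H$. Taking two such ordinals, we find $k<\w$ and disjoint sets $H_0,H_1\sub H$ of cardinality $\w_2$ such that $\Delta$ is constantly $k$ on $H_0\times H_1$.

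Call a tuple $s=(s_0,\dots,s_k)$ of finite subsets of $\w$ \emph{good} if the set
$$H(s)=\{\eta\in H_0\mid s_n\sub a^n_\eta\mbox{ for all }n\leq k\}$$
has cardinality $\w_2$. For good $s$ and $n\leq k$, let $V(s,n)$ be the set of those $m<\w$ for which $s$ remains good when $m$ is added to $s_n$. If $m\notin V(s,n)$, then $m\in a^n_\eta$ for at most $\w_1$ many $\eta\in H(s)$. Hence $a^n_\eta\sub V(s,n)$ for $\w_2$ many $\eta$. So the complement of $V(s,n)$ is not in $\VV_n$, that is, $V(s,n)\in\VV_n$.

There are only countably many sets $V(s,n)$. We may therefore fix $\eta'\in H_1$ so large that $b^{n,j}_{\eta'}\sub^* V(s,n)$ for all good $s$ and all $n,j\leq k$. Start with the good tuple $(\emptyset,\dots,\emptyset)$ and go through the pairs $n,j\leq k$. At each step add to $s_n$ an integer $m\geq k$ from $b^{n,j}_{\eta'}\cap V(s,n)$, where $s$ is the current tuple. The final tuple $s$ is good, and every $\eta\in H(s)$ is joined to $\eta'$. This proves the claim.

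By OCA there is a complete subgraph $\Gamma$ of cardinality $\w_1$. Suppose that the conclusion fails for $\Gamma$. Then there are $n$ and an open neighborhood $U$ of $p^n$ such that $p^n_\eta\notin\overline U$ for uncountably many $\eta\in\Gamma$. Set $W=\varphi_n^{-1}(U)$. By (\ref{eqtight}), for each such $\eta$ there are $j,m<\w$ with
$$(a^n_\eta\cap W)\cup(b^{n,j}_\eta\setminus W)\sub\{0,\dots,m-1\}.$$
Uncountably many $\eta$ share the same $j$ and $m$, and two of them satisfy $\Delta(\eta,\eta')\geq\max\{n,j,m\}$. For these two, the set (\ref{eqedge}) is contained in $\{0,\dots,m-1\}$. So they are not joined, a contradiction.
\end{proof}

We shall use the following observation twice.
\begin{enumerate}
\item[$(\ast)$] In a space of countable tightness, suppose that $t\in\overline{B_{k+1}}\sub\overline{B_k}$ for all $k<\w$. Then there are countable sets $B'_k\sub B_k$ with $t\in\overline{B'_{k+1}}\sub\overline{B'_k}$ for all $k$.
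\end{enumerate}
Indeed, choose countable sets $B_{k,m}\sub B_k$ by recursion on $m$ so that $t\in\overline{B_{k,0}}$ and $B_{k+1,m}\sub\overline{B_{k,m+1}}$, and let $B'_k=\bigcup_m B_{k,m}$.

Call a map \emph{$G_\delta$-continuous} if the preimage of every open set is a union of $G_\delta$-sets. The next lemma approximates a point by a countable family which $\w_2$ many given $G_\delta$-sets fail to distinguish from it.

\begin{LEMM}[PFA]
\label{LemmaApproximation}
Let $M$ and $K$ be compact spaces of countable tightness, with $M$ sequentially compact, and let $c\colon M\to K$ be $G_\delta$-continuous. Let $x\in M$ and $R_k\sub M$ satisfy $x\in\overline{R_{k+1}}\sub\overline{R_k}$ for all $k<\w$. Let $(G_\eta)_{\eta<\w_2}$ be $G_\delta$-subsets of $M$ containing $x$. Then there are countable sets $\Phi_k\sub S(R_k)$ such that:
\begin{enumerate}
\item $c(x)\in\overline{c(\Phi_{k+1})}\sub\overline{c(\Phi_k)}$ for all $k$;
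\item $\bigcup_k\Phi_k\sub G_\eta$ for $\w_2$ many $\eta$.
\end{enumerate}
\end{LEMM}

\begin{proof}
By $(\ast)$ we may assume that each $R_k$ is countable. Enumerate $R_k$ with every element repeated infinitely often, and extend the enumeration to a continuous map $\psi_k\colon\beta\w\to M$. Then $\psi_k(\w^*)=\overline{R_k}$, where $\w^*=\beta\w\setminus\w$.

For every $m<\w$ pick $u_{k,m}\in\w^*$ with $\psi_k(u_{k,m})=\psi_{k+1}(m)$. Extend $m\mapsto u_{k,m}$ to a continuous map $\pi_k\colon\beta\w\to\w^*$. We have $\psi_k\circ\pi_k=\psi_{k+1}$, and
$$V\in\pi_k(u)\iff\{m\mid V\in u_{k,m}\}\in u.$$
The nonempty compact sets $\w^*\cap\psi_k^{-1}(x)$ form an inverse sequence under the maps $\pi_k$. Hence there are $\VV_k\in\w^*$ with $\psi_k(\VV_k)=x$ and $\pi_k(\VV_{k+1})=\VV_k$.

Since $\mathfrak c=\w_2$, by recursion on $k$ we can choose families $\VV_{k,\eta}\sub\VV_k$, $\eta<\w_2$, of cardinality at most $\w_1$ such that:
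\begin{itemize}
\item each $V\in\VV_k$ belongs to $\VV_{k,\eta}$ for all sufficiently large $\eta$;
\item if $V\in\VV_{k,\eta}$, then $\{m\mid V\in u_{k,m}\}\in\VV_{k+1,\eta}$.
\end{itemize}
Set $T_{k,\eta}=\{\psi_k(u)\mid u\in\w^*,\ \VV_{k,\eta}\sub u\}$. Then $x\in T_{k+1,\eta}\sub T_{k,\eta}$. Let $R_{k,\eta}$ be the set of limits of $\psi_k$ along infinite sets $a\sub\w$ such that $a\sub^* V$ for all $V\in\VV_{k,\eta}$. Clearly $R_{k,\eta}\sub T_{k,\eta}\cap S(R_k)$.

We claim that every $G_\delta$-set $G$ which meets $T_{k,\eta}$ also meets $R_{k,\eta}$. Take $u\in\w^*$ with $\VV_{k,\eta}\sub u$ and $\psi_k(u)\in G$. Choose closed neighborhoods $U_i$ of $\psi_k(u)$ with $\bigcap_{i<\w}U_i\sub G$. The members of $\VV_{k,\eta}$ and the sets $\w\cap\psi_k^{-1}(U_i)$ all belong to $u$. Since $\mathfrak p>\w_1$, some infinite set $a$ is almost contained in all of them. By sequential compactness $\psi_k$ converges along an infinite subset of $a$, and the limit lies in $G\cap R_{k,\eta}$.

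As $c$ is $G_\delta$-continuous, the claim shows that $c(R_{k,\eta})$ is dense in $c(T_{k,\eta})$. Therefore
$$c(x)\in\overline{c(R_{k+1,\eta})}\sub\overline{c(R_{k,\eta})}.$$
By $(\ast)$, for each $\eta$ there are sets $\Phi_{k,\eta}=\{p^{k,m}_\eta\mid m<\w\}\sub R_{k,\eta}$, $k<\w$, which satisfy (1).

For fixed $k$ and $m$, the sequence $(p^{k,m}_\eta)_{\eta<\w_2}$ converges regularly to $x$, as witnessed by $\psi_k|_\w$ and $\VV_k$. Let $\Gamma$ be given by Lemma~\ref{LemmaReflection} for these sequences. For every $\zeta<\w_2$ there is $\eta\in\Gamma$ with $\bigcup_k\Phi_{k,\eta}\sub G_\zeta$. Since $|\Gamma|=\w_1$, a single $\eta$ works for $\w_2$ many $\zeta$. Take $\Phi_k=\Phi_{k,\eta}$.
\end{proof}

\section{From splitting sequences to uncountable tightness}
\label{SectionSplitting}

We now describe a configuration which cannot occur in a compact space of countable tightness.

\begin{DEFI}
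Let $K$ be a compact space, $P\sub K$ a closed set and $Y\sub P$. A sequence $(f_\eta)_{\eta<\w_2}$ in $\CC(K)$ \emph{splits $Y$ inside $P$} if for every $y\in Y$ there is a sequence $(y_\eta)_{\eta<\w_2}$ of points of $P$ which converges regularly to $y$ in $K$ and satisfies
$$f_\eta(y)=0\quad\mbox{and}\quad f_\eta(y_\eta)=1\qquad\mbox{for all }\eta<\w_2.$$
\end{DEFI}

\begin{LEMM}[PFA]
\label{LemmaIndependent}
Let $K$ be a compact space. For $\alpha<\w_1$, $k<\w$ and $\eta<\w_2$, let $P_{\alpha,k}\sub K$ be closed, let $Y_{\alpha,k}\sub P_{\alpha,k}$ be nonempty and countable, and let $f_{\alpha,\eta}\in\CC(K)$. Suppose that:
\begin{enumerate}[\rm(a)]
\item $(f_{\alpha,\eta})_{\eta<\w_2}$ splits $Y_{\alpha,k}$ inside $P_{\alpha,k}$ for all $\alpha$ and $k$;
\item for all $\beta<\alpha$ and $l<\w$ there is $k$ with $P_{\alpha,k}\sub\overline{Y_{\beta,l}}$.
\end{enumerate}
Then $K$ does not have countable tightness.
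\end{LEMM}

The first half of the proof adapts the maximality argument from Hajnal's free set theorem \cite{Haj61}.

\begin{proof}
Suppose that $K$ has countable tightness. Fix maps $d_{\alpha,k,\eta}\colon Y_{\alpha,k}\to P_{\alpha,k}$ such that the sequences $(d_{\alpha,k,\eta}(y))_{\eta<\w_2}$ witness (a). Say that $f\in\CC(K)$ \emph{ignores} the pair $(\alpha,\eta)$ if
$$f(d_{\alpha,k,\eta}(y))=f(y)\qquad\mbox{for all }k<\w\mbox{ and }y\in Y_{\alpha,k}.$$
For $\gamma\leq\w_1$, call a function $h\colon\gamma\to\w_2$ \emph{free} if $f_{\beta,h(\beta)}$ ignores $(\alpha,h(\alpha))$ whenever $\alpha<\beta<\gamma$.

We claim that there is a free function with domain $\w_1$. Suppose not. The union of a chain of free functions is free. So for every $\eta<\w_2$ there is a function $h_\eta$ which is maximal among the free functions with values in $[\eta,\w_2)$, and its domain is a countable ordinal. Choose $\gamma<\w_1$ and a strictly increasing $e\colon\w_2\to\w_2$ such that every $h_{e(\eta)}$ has domain $\gamma$. Since $h_{e(\eta)}(\alpha)\geq\eta$, each of the countably many sequences
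$$\bigl(d_{\alpha,k,h_{e(\eta)}(\alpha)}(y)\bigr)_{\eta<\w_2},\qquad \alpha<\gamma,\ k<\w,\ y\in Y_{\alpha,k},$$
converges regularly to the corresponding point $y$. Let $\Gamma$ be given by Lemma~\ref{LemmaReflection} for these sequences, and take $\zeta<\w_2$ above $e(\eta)$ for all $\eta\in\Gamma$. The level sets of $f_{\gamma,\zeta}$ are $G_\delta$-sets. Hence there is $\eta\in\Gamma$ such that $f_{\gamma,\zeta}$ ignores $(\alpha,h_{e(\eta)}(\alpha))$ for all $\alpha<\gamma$. Then $h_{e(\eta)}\cup\{(\gamma,\zeta)\}$ is free, which contradicts maximality.

Fix a free function $h\colon\w_1\to\w_2$ and write $f_\alpha=f_{\alpha,h(\alpha)}$. We prove the following for every nonempty finite set $\sigma\sub\w_1$, by induction on $|\sigma|$. Here $\alpha=\max\sigma$.
\begin{enumerate}
\item[$(\dagger)$] There is $k<\w$ such that, for every $\varepsilon\in\{0,1\}^\sigma$ and every $y\in\overline{Y_{\alpha,k}}$, some $p\in K$ satisfies $f_\beta(p)=\varepsilon(\beta)$ for $\beta\in\sigma$ and $f_\beta(p)=f_\beta(y)$ for $\beta>\alpha$.
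\end{enumerate}
Let $\tau=\sigma\setminus\{\alpha\}$. If $\tau=\emptyset$, take $k=0$. Otherwise let $l$ witness $(\dagger)$ for $\tau$, and use (b) to choose $k$ with $P_{\alpha,k}\sub\overline{Y_{\max\tau,l}}$.

Fix $\varepsilon$. The points $y\in K$ for which a suitable $p$ exists form a closed set, being the projection of a closed subset of $K\times K$. So we may assume that $y\in Y_{\alpha,k}$. Set $y'=y$ if $\varepsilon(\alpha)=0$, and $y'=d_{\alpha,k,h(\alpha)}(y)$ if $\varepsilon(\alpha)=1$. Then $y'\in P_{\alpha,k}$ and $f_\alpha(y')=\varepsilon(\alpha)$. Since $h$ is free, $f_\beta(y')=f_\beta(y)$ for all $\beta>\alpha$. If $\tau=\emptyset$, take $p=y'$. Otherwise take the point $p$ given by $(\dagger)$ for $\tau$, $\varepsilon|_\tau$ and $y'$. This completes the induction.

By $(\dagger)$ and compactness, the image of the continuous map $(f_\alpha)_{\alpha<\w_1}\colon K\to\mathbb R^{\w_1}$ contains $\{0,1\}^{\w_1}$. This is impossible, because the image has countable tightness and $\{0,1\}^{\w_1}$ does not.
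\end{proof}

\section{Critical points and sequential order}
\label{SectionOrder}

This section contains the proofs of the three theorems. In Theorems \ref{TheoremA} and \ref{TheoremB} the space is sequential (in the first case by Balogh's theorem), and the hypotheses pass to closed subspaces. By countable tightness, it is enough to prove that $\overline A=S_{\w+1}(A)$ for countable $A$.

So fix a nonempty compact sequential space $K$ with a countable dense set $A$, and write
$$F_n=S_n(A),\qquad F=\bigcup_{n<\w}F_n.$$
We have to show that $K=S(F)$.

Since $K=S_{\w_1}(A)$, there are at most $\mathfrak c$ sequences in $K$. Using $\mathfrak p=\mathfrak c$ and sequential compactness, we build a $\sub^*$-decreasing $\mathfrak c$-sequence of infinite subsets of $\w$ such that every sequence in $K$ converges along one of them. Let $\UU$ be a nonprincipal ultrafilter containing these sets. For $r\geq1$ let $\UU^r$ be its Fubini power on $\w^r$, so that
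$$\lim\nolimits_{\UU^r}x=\lim_{i_1\to\UU}\cdots\lim_{i_r\to\UU}x(i_1,\dots,i_r).$$
The $\UU$-limit of any sequence in $K$ is the limit of a subsequence. By induction on $r$, for every $B\sub K$ we get
\begin{equation}
\label{eqFubini}
S_r(B)=\{\lim\nolimits_{\UU^r}x\mid x\colon\w^r\to B\}.
\end{equation}

\begin{DEFI}
An \emph{admissible sequence} is a decreasing sequence $\bP=(P_k)_{k<\w}$ of closed subsets of $K$ such that, for every $k$, there is $n$ for which $P_k\cap F_n$ is dense in $P_k$. We write $\bQ\preceq\bP$ if every $P_k$ contains some $Q_l$. We denote by $L(\bP)$ the set of limits of convergent sequences $(t_k)_{k<\w}$ with $t_k\in P_k\cap F$ for all $k$.
\end{DEFI}

If $t_m\in P_{k_m}\cap F$, $k_m\to\infty$ and $t_m\to t$, then $t\in L(\bP)$, as one sees by passing to a subsequence. In particular, $\bQ\preceq\bP$ implies $L(\bQ)\sub L(\bP)$. Moreover, $L(\bP)$ is a dense subset of $\bigcap_kP_k$: in any closed neighborhood of a point of the intersection we can pick $t_k\in P_k\cap F$ and extract a convergent subsequence.

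\begin{DEFI}
Let $\bP$ be an admissible sequence and $z\in\bigcap_kP_k$.
\begin{enumerate}
\item The point $z$ is \emph{critical} for $\bP$ if $z\notin L(\bP)$.
\item The point $z$ is \emph{accessible} from $\bP$ if there are $r\geq1$ and maps $x\colon\w^r\to F$ and $\ell\colon\w^r\to\w$ such that
$$x(s)\in P_{\ell(s)}\mbox{ for all }s,\qquad\lim\nolimits_{\UU^r}x=z,\qquad\lim\nolimits_{\UU^r}\ell=\infty.$$
\end{enumerate}
\end{DEFI}

The constant sequence $(K,K,\dots)$ is admissible, and its critical points are those of $K\setminus S(F)$. So it suffices to show that no admissible sequence has a critical point. The main step is the following result, which needs no further hypothesis on $K$.

\begin{THEO}[PFA]
\label{TheoCritical}
If $z$ is critical for an admissible sequence $\bP$, then there is an admissible sequence $\bQ\preceq\bP$ such that $z$ is critical for $\bQ$ and is not accessible from $\bQ$.
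\end{THEO}

Its proof is a recursion of length $\w_1$, whose successor step is given by the next lemma.

\begin{LEMM}[PFA]
\label{LemmaStep}
Suppose that $z$ is critical for $\bP$ and accessible from $\bP$. Then there are countable sets $Y_k\sub P_k$ and a sequence $(f_\eta)_{\eta<\w_2}$ in $\CC(K)$ such that:
\begin{enumerate}
\item $(f_\eta)_{\eta<\w_2}$ splits $Y_k$ inside $P_k$ for every $k$;
\item $(\overline{Y_k})_{k<\w}$ is an admissible sequence and $z\in\bigcap_k\overline{Y_k}$.
\end{enumerate}
\end{LEMM}

\begin{proof}
Let $r$, $x$ and $\ell$ witness accessibility, and set $N=\w^r$ and $\VV=\UU^r$. Enumerate $\VV$ as $\{V_\xi\mid\xi<\w_2\}$. For each $\eta<\w_2$ choose an infinite set $a_\eta\sub N$ which is almost contained in $V_\xi$ for all $\xi\leq\eta$ and in $\{s\mid\ell(s)\geq k\}$ for all $k$. Shrinking $a_\eta$, we may assume that $x$ converges along $a_\eta$ to a point $w_\eta$. Then $w_\eta\in L(\bP)$, so $w_\eta\neq z$. Choose $f_\eta\in\CC(K)$ with
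$$f_\eta(z)=0,\qquad f_\eta(w_\eta)=1.$$

The space $M=K^N$ is compact, sequentially compact and of countable tightness, and $x\in M$. The sets
$$G_\eta=\{\varphi\in M\mid f_\eta\circ\varphi=f_\eta\circ x\}$$
are $G_\delta$-sets containing $x$. The map $c\colon M\to K$ given by $c(\varphi)=\lim_\VV\varphi$ is $G_\delta$-continuous. Indeed, if $U$ is an open neighborhood of $c(\varphi)$, take $f\in\CC(K)$ which is $1$ at $c(\varphi)$ and vanishes outside $U$. Then $c$ maps the $G_\delta$-set $\{\psi\in M\mid f\circ\psi=f\circ\varphi\}$ into $U$.

Choose $n_k$ such that $D_k=P_k\cap F_{n_k}$ is dense in $P_k$, and set
$$R_k=\prod_{s\in N}D_{\min\{k,\ell(s)\}}.$$
The closures $\overline{R_k}=\prod_{s\in N}P_{\min\{k,\ell(s)\}}$ decrease with $k$ and contain $x$. Let $\Phi_k\sub S(R_k)$ be given by Lemma~\ref{LemmaApproximation}, and set $Y_k=c(\Phi_k)$. Then $z\in\overline{Y_{k+1}}\sub\overline{Y_k}$ for all $k$. For every $\varphi\in\Phi_k$ we have
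\begin{equation}
\label{eqlow}
\varphi(s)\in S(D_k)\sub P_k\cap F_{n_k+1}\qquad\mbox{whenever }\ell(s)\geq k.
\end{equation}
The set of such $s$ belongs to $\VV$, so (\ref{eqFubini}) gives $Y_k\sub P_k\cap F_{n_k+1+r}$. This proves (2).

Now keep only the $\w_2$ indices $\eta$ for which $\bigcup_k\Phi_k\sub G_\eta$, and renumber them in increasing order. Shrink each $a_\eta$ once more, so that each of the countably many maps $\varphi\in\bigcup_k\Phi_k$ converges along $a_\eta$ to some point $d_\eta(\varphi)$.

Let $\varphi\in\Phi_k$. The sequence $(d_\eta(\varphi))_{\eta<\w_2}$ converges regularly to $c(\varphi)$. It lies in $P_k$ by (\ref{eqlow}), because $\ell$ tends to infinity along $a_\eta$. Finally, taking limits in the identity $f_\eta\circ\varphi=f_\eta\circ x$ along $\VV$ and along $a_\eta$, we obtain
$$f_\eta(c(\varphi))=f_\eta(z)=0,\qquad f_\eta(d_\eta(\varphi))=f_\eta(w_\eta)=1.$$
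This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoCritical}]
The point $z$ is critical for every admissible $\bQ\preceq\bP$ whose terms contain $z$, since $L(\bQ)\sub L(\bP)$. Suppose that it is accessible from every such $\bQ$. We construct admissible sequences $\bP_\alpha=(P_{\alpha,k})_{k<\w}$, $\alpha<\w_1$, whose terms contain $z$ and such that $\bP_\alpha\preceq\bP_\beta$ for $\beta\leq\alpha$.

Let $\bP_0=\bP$. Given $\bP_\alpha$, Lemma~\ref{LemmaStep} provides sets $Y_{\alpha,k}\sub P_{\alpha,k}$ and functions $f_{\alpha,\eta}$, and we put $P_{\alpha+1,k}=\overline{Y_{\alpha,k}}$. If $\alpha$ is a limit ordinal, the family $\{P_{\beta,k}\mid\beta<\alpha,\ k<\w\}$ is countable and directed downwards. We let $\bP_\alpha$ be a decreasing coinitial sequence in it.

Condition (a) of Lemma~\ref{LemmaIndependent} holds by construction. Condition (b) holds because $\bP_\alpha\preceq\bP_{\beta+1}$ for $\beta<\alpha$. Hence $K$ does not have countable tightness, a contradiction.
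\end{proof}

It remains to check that, under the hypotheses of either theorem, a critical point would have to be accessible.

\begin{proof}[Proof of Theorem \ref{TheoremA}]
It suffices to prove the second statement, since a singleton has sequential order $0$. Let $Z$ be the set of points which are critical for some admissible sequence, and suppose that $Z\neq\emptyset$. Applying the hypothesis to $\overline Z$, we find an open set $U$ meeting $Z$ and an integer $n$ such that $C=\overline{U\cap\overline Z}$ has sequential order at most $n$.

Fix $z\in U\cap Z$ and a closed neighborhood $V\sub U$ of $z$. By Theorem~\ref{TheoCritical}, there is an admissible sequence $\bQ$ such that $z$ is critical for $\bQ$ and not accessible from $\bQ$. Set
$$L=L(\bQ)\cap V,\qquad B=S(L)\setminus L.$$
Every point of $B$ lies in $V\cap\bigcap_kQ_k$ and outside $L(\bQ)$. Hence $B\sub U\cap Z\sub C$, and so $\overline B=S_n(B)$.

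The set $L\cup\overline B$ is sequentially closed, and therefore closed. It contains $z$, because $L(\bQ)$ is dense in $\bigcap_kQ_k$. Thus $z\in S_{n+1}(L(\bQ))$. By (\ref{eqFubini}), $z=\lim_{\UU^{n+1}}w$ for some $w\colon\w^{n+1}\to L(\bQ)$. For each $s\in\w^{n+1}$ choose points $x(s,k)\in Q_k\cap F$ converging to $w(s)$ as $k\to\infty$, and set $\ell(s,k)=k$. These maps on $\w^{n+2}$ show that $z$ is accessible from $\bQ$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremB}]
Fix $r\geq1$ with $\so(K)\leq\w+r$. If there is a critical point, Theorem~\ref{TheoCritical} gives an admissible sequence $\bQ$ and a point $z\in\bigcap_kQ_k$ which is not accessible from $\bQ$.

For every $k$, some set $D_k=Q_k\cap F_{n_k}$ is dense in $Q_k$, and $S_\w(D_k)\sub Q_k\cap F$. Hence
$$z\in Q_k=S_{\w+r}(D_k)\sub S_r(Q_k\cap F).$$
By (\ref{eqFubini}) there are maps $x_k\colon\w^r\to Q_k\cap F$ with $\lim_{\UU^r}x_k=z$. Then $x(k,s)=x_k(s)$ and $\ell(k,s)=k$ show that $z$ is accessible from $\bQ$, a contradiction.
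\end{proof}

For the last proof we need three known results.
\begin{enumerate}[(i)]
\item Under PFA, a Banach space has Corson's property $(\CC)$ if and only if its dual ball is sequential (Mart\'inez-Cervantes and Poveda \cite[Theorem 1]{MCP}). Since $(\CC)$ is a three-space property \cite{Pol80}, under PFA so is having a sequential dual ball.
\item If $B_{X^*}$ is sequentially compact and the dual balls of a subspace $Y$ and of $X/Y$ are sequential of orders at most $\gamma_1$ and $\gamma_2$, then $B_{X^*}$ is sequential of order at most $\gamma_1+\gamma_2$ \cite{MC18}.
\item If $X$ is the closure of the union of an increasing sequence of subspaces whose dual balls are sequential of order at most $\theta$, then $B_{X^*}$ is sequential of order at most $\theta+1$ \cite{MC18}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{TheoremC}]
We show by induction on $\alpha\leq\gamma$ that $B_{X_\alpha^*}$ is sequential of order at most $\w+1$. This is trivial for $\alpha=0$. Suppose that it holds below $\alpha$. Then $B_{X_\alpha^*}$ is sequential of order at most $\w+2$, by (i) and (ii) if $\alpha$ is a successor, and by (iii) if $\alpha$ is a limit. Theorem~\ref{TheoremB} lowers this bound to $\w+1$.

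If $K$ is scattered of countable height, let $X_\alpha$ consist of the functions in $\CC(K)$ which vanish on the Cantor--Bendixson derivative $K^{(\alpha)}$. Then $X_{\alpha+1}/X_\alpha$ is isometric to $c_0(K^{(\alpha)}\setminus K^{(\alpha+1)})$, which has weak*-angelic dual. Conditions (1) and (2) hold for any countable $\gamma$ with $K^{(\gamma)}=\emptyset$.
\end{proof}

\section{Further remarks and questions}
\label{SectionRemarks}

Scatteredness was used only to find a critical point which remains accessible when the admissible sequence is refined. In an arbitrary compact sequential space, an admissible sequence $\bP$ with a critical point always has an accessible one, namely any point of $S(L(\bP))\setminus L(\bP)$. So Lemma~\ref{LemmaStep} can be applied any finite number of times. However, the critical point may change at each step, and we do not know how to retain one at the first limit stage. For this reason our argument leaves the general problem open.

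\begin{QUES}
Does $\mathrm{PFA}$ imply that every compact space of countable tightness has sequential order at most $\w+1$?
\end{QUES}

By Theorems \ref{TheoremA} and \ref{TheoremB}, a counterexample would have order at least $\w+\w$. It would also contain a nonempty closed set in which the closure of every nonempty relatively open subset has infinite sequential order.

Asplund spaces are the linear counterpart of scattered compact spaces. Theorems \ref{TheoremA} and \ref{TheoremC} therefore suggest the following special case.

\begin{QUES}
Does $\mathrm{PFA}$ imply that the dual ball of every Asplund space with property $(\CC)$ has sequential order at most $\w+1$?
\end{QUES}

\end{document}
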